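\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\c{\mathbb{C}}
\def\q{\mathbb{Q}}
\def\p{\mathbb{P}}
\def\g{\mathfrak{g}}
\def\k{\mathfrak{k}}
\def\O{\mathcal{O}}
\def\T{\mathcal{T}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Ex}[Th]{Example}

\begin{document}

\title{A vanishing theorem for logarithmic vector fields\\ and sections of spherical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A classical theorem of Demazure \cite{De} says that a nef line bundle on a complete toric variety has no higher cohomology. The theory of Newton polyhedra rests on this theorem and on a second fact: the logarithmic tangent bundle of a smooth toric variety is trivial. The first gives Khovanskii's formula for the genus of a generic hypersurface in a torus \cite{Kh}. The second explains why, up to sign, the Euler characteristic of such a hypersurface is the normalized volume of its Newton polyhedron.

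If the torus is replaced by a spherical homogeneous space, the first fact survives (see \cite{KK}) but the second does not. Kaveh \cite{Ka} showed that already for $SL_2(\c)$ the Euler characteristic of a hyperplane section can differ from the degree. Kiritchenko \cite{Ki} expressed the correction through Chern classes of the logarithmic tangent bundle. What remains true is that, on a suitable compactification $X$ with boundary $D$, the bundle
$$T=T_X(-\log D)$$
is generated by its global sections. Following Brion \cite{Br1}, such a pair $(X,D)$ is called \textit{log homogeneous}. Examples are smooth complete toric varieties, flag varieties, wonderful varieties and regular compactifications of reductive groups. There are also many examples whose automorphism group is not reductive. The simplest is $\p^n$ with a hyperplane.

Since $T$ is trivial in the toric case, Demazure's theorem can be read as the vanishing of $H^i(X,L\otimes S^mT)$ for $L$ nef, $i>0$ and all $m$. In this paper we prove this statement for every log homogeneous variety. Let $D_1,\ldots,D_\ell$ be the components of $D$, and let $q(X)$ be the dimension of the Albanese variety of $X$. It is zero exactly when the group $\Aut^0(X,D)$ is linear.

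\begin{Th}[the main theorem]\label{main}
Let $(X,D)$ be log homogeneous and let $L$ be a nef line bundle on $X$. More generally, suppose that $L+\sum a_jD_j$ is nef for some rational numbers $0\le a_j<1$. Then
$$H^i(X,L\otimes S^mT)=0\qquad\text{for all } i>q(X) \text{ and } m\ge0.$$
Moreover, for all $i$ and $m$,
$$H^i(X,S^mT)\cong H^0(X,S^mT)\otimes\Lambda^iH^1(X,\O_X).$$
\end{Th}

The second formula shows that the bound $q(X)$ is sharp. The condition $a_j<1$ is also sharp (Section \ref{sl2}).

Several cases were known. For flag varieties the theorem is due to Hesselink \cite{He} and Broer \cite{Bro}. For ample $L$ it follows from the logarithmic Kodaira theorem \cite{No}. Knop \cite[Theorem 4.1]{Kn2} proved it for trivial $L$ when the pair is log homogeneous under a \textit{reductive} group. Bien and Brion \cite{BB} treated nef $L$ under additional hypotheses on $X$. In the introduction to \cite{Br2}, Brion points out the two remaining problems: to remove these hypotheses, and to extend Knop's theorem to non-reductive groups. Theorem \ref{main} settles both.

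Let us describe the idea. The groups in question are the graded pieces of the cohomology of $L$ on the total space $\T$ of the logarithmic cotangent bundle. Evaluating a covector on the generating vector fields of a group action gives a moment map on $\T$. Over $X\setminus D$ the generic fibre of this map is affine, so it carries no cohomology. The question is whether a class can hide over special fibres or at infinity. An injectivity theorem of Ambro \cite{Am}, in the line of Koll\'ar \cite{Kol} and Esnault--Viehweg \cite{EV}, shows that it cannot, provided every stratum at infinity dominates the image of the moment map. This condition plays the role that the absence of critical points at infinity plays in \cite{Ka}.

For the moment map of the full automorphism group the condition is false in general. Our main observation is that it always holds for the moment map of a \textit{Levi subgroup}. That map need not be proper, but the argument does not need it to be. The use of the moment map in this problem goes back to Knop \cite{Kn2}.

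As an application we determine the deformations of generic sections.

\begin{Th}\label{sections}
Let $(X,D)$ be log homogeneous with $q(X)=0$.
\begin{enumerate}
\item The pair $(X,D)$ has no non-trivial small deformations.
\item Let $L$ be nef and let $Z\in|L|$ be a non-empty smooth divisor such that $D+Z$ has normal crossings. Then every small deformation of $(X,D+Z)$ is obtained by moving $Z$ in $|L|$. The space of first order deformations has dimension
$$h^0(X,L)-1-\dim\Aut^0(X,D)+\dim\Aut^0(X,D+Z).$$
\item Suppose in addition that $L+K_X+D$ is nef and that the closed orbits of $\Aut^0(X,D)$ have dimension at least $4$. Then the same conclusions hold for the deformations of the section $(Z,Z\cap D)$ itself.
\end{enumerate}
\end{Th}

Section 2 recalls the results that we use. Section 3 studies the moment map, and Section 4 proves the main theorem. Section 5 contains the applications and the example of $SL_2(\c)$.

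\section{Basic definitions and classical results}

We work over $\c$. A \textit{pair} $(X,D)$ is a smooth complete irreducible variety $X$ of dimension $n\ge1$ with a reduced simple normal crossing divisor $D$. We put $X_0=X\setminus D$. A \textit{stratum} is a connected component of the set of points lying on exactly a given collection of components of $D$.

\subsection{Log homogeneous varieties}

\begin{Def}
The sheaf $T=T_X(-\log D)$ consists of the vector fields tangent to $D$. It is locally free, and $\det T=\O_X(-K_X-D)$. The pair is \textit{log homogeneous} if $T$ is generated by $\g=H^0(X,T)$, the Lie algebra of $G=\Aut^0(X,D)$.
\end{Def}

\begin{Th}[Brion \cite{Br1,Br2}]\label{brion}
Let $(X,D)$ be log homogeneous.
\begin{enumerate}
\item The $G$-orbits are the strata. Let $u:X'\to X$ be the blow-up of the closure of a stratum, and let $D'=u^{-1}(D)$. Then $T_{X'}(-\log D')=u^*T$.
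\item If $G$ is linear, then $X$ is spherical under a Levi subgroup of $G$, and every nef line bundle on $X$ is globally generated.
\item The Albanese map is a homogeneous fibration $\alpha:X=G\times^IY\to A=G/I$, where $I^0$ is the largest connected linear subgroup of $G$. The centre of $G$ acts transitively on $A$. The pair $(Y,D\cap Y)$ is log homogeneous under $I^0$, and
$$T|_Y\cong T_Y(-\log (D\cap Y))\oplus\O_Y^{\,q(X)}.$$
\end{enumerate}
\end{Th}

\subsection{Spherical varieties and moment maps}

Let $K$ be a connected reductive group, $B$ a Borel subgroup and $U$ its unipotent radical. A normal $K$-variety $Y$ is \textit{spherical} if $B$ has an open orbit in it. It then has finitely many $K$-orbits. Its \textit{rank} $r(Y)$ is the codimension of a general $U$-orbit.

For smooth $Y$, the moment map $\Phi:T^*Y\to\k^*$ evaluates a covector on the generating vector fields. At every point $\zeta\in T^*Y$,
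\begin{equation}\label{ker}
\ker d\Phi_\zeta=(\k\zeta)^\perp,\qquad \operatorname{rank}d\Phi_\zeta=\dim K\zeta,
\end{equation}
where $\perp$ refers to the symplectic form.

\begin{Th}[Knop \cite{Kn1}; see also {\cite[\S8]{Ti}}]\label{knop}
Let $Y$ be a smooth spherical $K$-variety. A general $K$-orbit in $T^*Y$ is coisotropic and has dimension $2\dim Y-r(Y)$. By \eqref{ker}, this is also the dimension of the image of $\Phi$.
\end{Th}

\begin{Th}[local structure theorem \cite{BLV}; see also {\cite[\S29]{Ti}}]\label{local}
Let $Y$ be a smooth spherical $K$-variety consisting of the open orbit and an orbit $O$ of codimension one. There are a parabolic subgroup $Q\supset B$, a Levi decomposition $Q=Q_uQ_0$ and a $Q_0$-stable locally closed subvariety $V\subset Y$ with the following properties. The map $Q_u\times V\to Y$ is an open embedding whose image meets $O$. The group $Q_0$ acts on $V$ through a torus, and $V$ is a toric variety of this torus.
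\end{Th}

\subsection{The injectivity theorem}

\begin{Th}[Ambro \cite{Am}; see also \cite{Fu}]\label{ambro}
Let $P$ be a smooth complete variety and $E=\sum E_j$ a simple normal crossing divisor on it. Let $\mathcal L$ be a line bundle with $\mathcal L\sim_\q K_P+\sum b_jE_j$, where $0<b_j\le1$ for all $j$. Then the restriction map $H^i(P,\mathcal L)\to H^i(P\setminus E,\mathcal L)$ is injective for every $i$.
\end{Th}

It is essential for us that the coefficients $b_j=1$ are allowed.

\section{The moment map of a Levi subgroup}

In this section $(X,D)$ is log homogeneous, $G$ is linear and $K$ is a Levi subgroup of $G$. So $X$ is a spherical $K$-variety, and we write $r$ for its rank. Let
$$p:\T=\Spec_X\Big(\bigoplus_{m\ge0}S^mT\Big)\to X$$
be the logarithmic cotangent bundle. The map $\k\to H^0(X,T)$ defines a morphism $\Phi:\T\to\k^*$ which extends the moment map of $T^*X_0$. Let $M$ be the closure of its image. By Theorem \ref{knop}, $M$ is an irreducible cone of dimension $2n-r>0$.

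\subsection{The strata at infinity}

\begin{Prop}\label{dominate}
For every stratum $S$, the set $\Phi(p^{-1}(S))$ is dense in $M$.
\end{Prop}

\begin{proof}
This is clear for $S=X_0$. Otherwise we may replace $S$ by its closure and blow it up. By Theorem \ref{brion}(1), the new logarithmic cotangent bundle is the pull-back of $\T$. So its restriction to the exceptional divisor has the same image in $\k^*$ as $p^{-1}(\overline S)$. It is therefore enough to treat a component $D_1$ of $D$.

Let $O$ be the open $K$-orbit in $D_1$. It meets no other component of $D$. Let $N$ be the normal bundle of $O$ in $X$ with its zero section removed. A vector field tangent to $O$ induces a vector field on $N$. In local coordinates with $O=\{x_1=0\}$, the field $x_1\partial_1$ induces the Euler field of $N$, and $\partial_2,\ldots,\partial_n$ complete it to a frame. So the pull-back of $T|_O$ to $N$ is the tangent bundle of $N$, compatibly with the generating vector fields of $\k$. Hence $\Phi(p^{-1}(O))$ is the image of the moment map of $T^*N$.

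Apply Theorem \ref{local} to the union of $O$ and the open $K$-orbit of $X$. This union is open in $X$. Then $N$ has a $B$-stable open subset $Q_u\times N_V$, where $N_V$ is the punctured normal bundle of the toric divisor $V\cap O$ in $V$.

The torus acting on $V$ has an open orbit in $N_V$, so $B$ has an open orbit in $N$. The group $U\cap Q_0$ acts trivially on $V$, and therefore on $N_V$. So the $U$-orbits in $Q_u\times V$ and in $Q_u\times N_V$ are the fibres of the second projections. Thus $N$ is spherical, of dimension $n$ and of rank $\dim V=r$.

By Theorem \ref{knop}, $\Phi(p^{-1}(O))$ has dimension $2n-r$. As it lies in the irreducible variety $M$, it is dense in $M$.
\end{proof}

The next example shows why we pass to a Levi subgroup.

\begin{Ex}
Let $X=\p^n$ and let $D$ be a hyperplane. Then $G=GL_n\ltimes\c^n$. On $T^*\c^n$ the moment map of $G$ is $(x,y)\mapsto(x\otimes y,\,y)$, and its image has dimension $2n$. The translations vanish along $D$ as sections of $T$. So $p^{-1}(D)$ is mapped to the set of all $(x\otimes y,\,0)$, which has dimension $2n-1$. Thus Proposition \ref{dominate} fails for $G$. For $K=GL_n$ only the first component is kept, and both images are the cone of matrices of rank at most one.
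\end{Ex}

\subsection{The generic fibre}

Put $W=T^*X_0$. The group $K$ need not be transitive on $X_0$, so we describe the fibres on the whole of $W$.

\begin{Prop}\label{affine}
The generic fibre of $\Phi:W\to M$ is an affine scheme over $\c(M)$.
\end{Prop}

\begin{proof}
By Theorem \ref{knop} and Rosenlicht's theorem, there is a dense open set $W^\circ\subset W$ such that for $\zeta\in W^\circ$:
\begin{itemize}
\item[(a)] the orbit $K\zeta$ is coisotropic;
\item[(b)] the conormal space of $K\zeta$ at $\zeta$ is spanned by differentials of $K$-invariant rational functions regular at $\zeta$.
\end{itemize}
Let $x\in M$ be general and let $F$ be the fibre of $W\to M$ over $x$. Then $\Phi$ is smooth along $F$, the fibre $F$ has pure dimension $r$, and every component of $F$ meets $W^\circ$.

By \eqref{ker}, $\dim K\zeta=2n-r$ for all $\zeta\in F$. So $\dim K_x\zeta=\dim K\zeta-\dim Kx$ does not depend on $\zeta\in F$. For $\zeta\in F\cap W^\circ$, property (a) gives $T_\zeta F=(\k\zeta)^\perp\subset\k\zeta$, and hence $T_\zeta F=\k_x\zeta$. Therefore all orbits of $K_x^0$ in $F$ are open, and they are the connected components of $F$.

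Take such a component and a point $\zeta\in W^\circ$ in it. By (b), $T_\zeta F$ is spanned by the values at $\zeta$ of Hamiltonian vector fields of invariant functions. These fields are $K$-invariant. So $K_\zeta$ acts trivially on $T_\zeta F=\k_x/\k_\zeta$, and $\k_\zeta$ is an ideal of $\k_x$. The component is thus the quotient of the linear algebraic group $K_x^0/K_\zeta^0$ by a finite subgroup. Hence $F$ is affine.

Finally, the morphism $W\to M$ is defined over a countable algebraically closed subfield $k\subset\c$. We may choose $x$ to be generic over $k$. Then $F$ is obtained from the generic fibre of the $k$-model by a field extension, and so is the generic fibre over $\c(M)$. Being affine is preserved and reflected by field extensions.
\end{proof}

\begin{Cor}\label{torsion}
Let $L$ be any line bundle on $X$, and let $c\in H^i(X,L\otimes S^mT)$ with $i>0$. There is a non-zero homogeneous $f\in\c[M]$ of positive degree such that $c$ restricts to zero on $W_f=\{\zeta\in W \mid f(\Phi(\zeta))\ne0\}$.
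\end{Cor}

\begin{proof}
We view $c$ as a homogeneous element of $H^i(\T,p^*L)=\bigoplus_mH^i(X,L\otimes S^mT)$. The group $H^i(W,p^*L)$ is a graded $\c[M]$-module. Cohomology commutes with localization, so by Proposition \ref{affine} this module becomes zero after tensoring with $\c(M)$. The annihilator of $c|_W$ is therefore a non-zero homogeneous ideal. Any non-zero homogeneous element of positive degree in this ideal will do.
\end{proof}

\section{Proof of the main theorem}

\subsection{Removing a singular divisor}

The function $f$ of Corollary \ref{torsion} is not generic, and its divisor may be very singular. We need the following form of Theorem \ref{ambro}. The reduction uses only standard properties of log canonical pairs.

\begin{Lem}\label{inj}
Let $P$ be a smooth complete variety. Let $\Delta$ be a $\q$-divisor with simple normal crossing support and coefficients in $(0,1]$. Let $\Theta$ be an effective divisor containing no stratum of $\Supp\Delta$. Let $\mathcal L$ be a line bundle such that $\mathcal L-K_P-\Delta-\varepsilon\Theta$ is semiample for all small rational $\varepsilon>0$. Put $\Sigma=\Supp(\Delta+\Theta)$. Then
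$$H^i(P,\mathcal L)\to H^i(P\setminus\Sigma,\mathcal L)$$
is injective for every $i$.
\end{Lem}

\begin{proof}
Choose a log resolution $\mu:P'\to P$ which is an isomorphism outside $\Sigma$, and let $E_j$ be the components of $\mu^{-1}(\Sigma)$. Write
$$K_{P'/P}=\sum k_jE_j,\qquad\mu^*\Delta=\sum d_jE_j,\qquad\mu^*\Theta=\sum t_jE_j.$$
The pair $(P,\Delta)$ is log canonical, so $d_j\le k_j+1$. Equality can hold only if $\mu(E_j)$ is the closure of a stratum, and then $t_j=0$. Hence we can fix a small $\varepsilon$ with
$$0<d_j+\varepsilon t_j\le k_j+1\quad\text{for all } j.$$
Put
$$c_j=\lceil d_j+\varepsilon t_j\rceil-1,\qquad b_j=d_j+\varepsilon t_j-c_j,\qquad F=\sum(k_j-c_j)E_j.$$
Then $0<b_j\le1$ and $0\le F\le K_{P'/P}$.

By the Grauert--Riemenschneider theorem, $R\mu_*\O(K_{P'/P})=\O_P$. So the composite
$$H^i(P,\mathcal L)\to H^i(P',\mu^*\mathcal L+F)\to H^i(P',\mu^*\mathcal L+K_{P'/P})$$
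is an isomorphism, and its first arrow is injective.

By Bertini's theorem, $\mu^*(\mathcal L-K_P-\Delta-\varepsilon\Theta)\sim_\q\frac1sH$ for some integer $s\ge2$ and some smooth divisor $H$, possibly empty, such that $H+\sum E_j$ is a reduced simple normal crossing divisor. Then
$$\mu^*\mathcal L+F\sim_\q K_{P'}+\sum b_jE_j+\tfrac1sH.$$
By Theorem \ref{ambro}, $H^i(P',\mu^*\mathcal L+F)$ injects into the cohomology of the open set $P'\setminus(H\cup\bigcup E_j)$. So $H^i(P,\mathcal L)$ injects there too. This open set is contained in $P\setminus\Sigma$, and the lemma follows.
\end{proof}

\subsection{The case of a linear group}

Assume that $q(X)=0$, and put $\Delta_0=\sum a_jD_j$. By Theorem \ref{brion}(2), $L+\Delta_0$ is semiample.

Let $\pi:P=\operatorname{Proj}_X\big(\bigoplus S^mT\big)\to X$, and let $\xi$ be the tautological line bundle on $P$. It is globally generated because $T$ is. Since $T$ has rank $n$ and $\det T=-K_X-D$, we have
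\begin{equation}\label{canonical}
K_P=\pi^*(K_X+\det T)-n\xi=-\pi^*D-n\xi.
\end{equation}
Fix $m\ge0$ and $i>0$, put $\mathcal L=\pi^*L+m\xi$, and take
$$c\in H^i(X,L\otimes S^mT)=H^i(P,\mathcal L).$$

Let $f$ be given by Corollary \ref{torsion}, and let $d$ be its degree. The function $f\circ\Phi$ is a non-zero section of $d\xi$. Let $\Theta$ be its divisor, and put
$$\Delta=\pi^*(D-\Delta_0).$$
The coefficients of $\Delta$ lie in $(0,1]$, and its support is $\pi^{-1}(D)$. The strata of this support are the preimages of the strata of $D$. By Proposition \ref{dominate}, $\Theta$ contains none of them. By \eqref{canonical},
$$\mathcal L-K_P-\Delta-\varepsilon\Theta\sim_\q\pi^*(L+\Delta_0)+(n+m-\varepsilon d)\,\xi,$$
which is semiample for small $\varepsilon$. So Lemma \ref{inj} applies, and $H^i(P,\mathcal L)$ injects into $H^i(P^\circ,\mathcal L)$, where $P^\circ=\pi^{-1}(X_0)\setminus\Theta$.

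On the other hand, $W_f$ is the principal $\c^*$-bundle over $P^\circ$ defined by $\xi$. Thus
$$H^i(W_f,p^*L)=\bigoplus_{k\in\mathbb Z}H^i(P^\circ,\pi^*L+k\xi),$$
and the restriction of $c$ to $W_f$ is its restriction to $P^\circ$, placed in degree $m$. This is zero by the choice of $f$. Hence $c=0$, which proves Theorem \ref{main} when $q(X)=0$.

\subsection{The general case}

We use the Albanese fibration $\alpha:X\to A$ of Theorem \ref{brion}(3). Its fibre $Y$ has an open orbit of a connected linear group, so it is unirational and $q(Y)=0$.

The bundle $S^mT|_Y$ is a direct sum of symmetric powers of $T_Y(-\log(D\cap Y))$, and the hypothesis on $L$ passes to every fibre. By the case already proved, $L\otimes S^mT$ has no higher cohomology on any fibre. Therefore
$$H^i(X,L\otimes S^mT)=H^i\big(A,\alpha_*(L\otimes S^mT)\big),$$
and this vanishes for $i>\dim A=q(X)$.

Now let $L$ be trivial, and let $C$ be the centre of $G$. Then $A=C/(C\cap I)$, and $\alpha_*S^mT$ is the homogeneous bundle associated with the $(C\cap I)$-module $V_m=H^0(Y,S^mT|_Y)$.

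As $T$ is generated by $\g$, the variety $p^{-1}(Y)$ is closed in $Y\times\g^*$ and hence proper over $\g^*$. So the domain $\bigoplus V_m$ is finite over the image of the symmetric algebra of $\g$. The group $C\cap I$ acts trivially on $\g$, so it acts on this domain through a finite abelian group.

It follows that $\alpha_*S^mT$ is a direct sum of torsion line bundles. A non-trivial torsion line bundle on an abelian variety has no cohomology. Hence
$$H^i(X,S^mT)\cong H^0(X,S^mT)\otimes H^i(A,\O_A).$$
The case $m=0$ gives $H^i(A,\O_A)=\Lambda^iH^1(X,\O_X)$. This completes the proof of Theorem \ref{main}. \qed

\section{Applications}

Throughout this section $(X,D)$ is log homogeneous and $q(X)=0$.

\subsection{Deformations of generic sections}

By a deformation of a pair we mean a smooth proper analytic family with a relative normal crossing divisor. Their theory is due to Kawamata \cite{Kaw}. First order deformations are classified by $H^1$ of the logarithmic tangent bundle. A family over a smooth base whose Kodaira--Spencer map is surjective contains all small deformations.

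\begin{proof}[Proof of Theorem \ref{sections}]
Theorem \ref{main} gives $H^i(X,T)=0$ for $i>0$. This proves (1).

For (2), put $T'=T_X(-\log(D+Z))$. Since $Z$ is transverse to all strata, there is an exact sequence
$$0\to T'\to T\to L|_Z\to0.$$
As $H^1(X,\O_X)=0$, the space $H^0(Z,L|_Z)$ has dimension $h^0(X,L)-1$ and is the tangent space to $|L|$ at $Z$. As $H^1(X,T)=0$, we get an exact sequence
$$0\to H^0(X,T')\to\g\to H^0(Z,L|_Z)\to H^1(X,T')\to0.$$
The last non-zero map is the Kodaira--Spencer map of the family obtained by moving $Z$ in $|L|$. So this map is surjective, and the dimension formula follows.

For (3), let $e\ge4$ be the dimension of the closed orbits. Brion \cite{Br2} proved that
$$H^i\big(X,N^{-1}\otimes\Omega^j_X(\log D)\big)=0\quad\text{for } N \text{ nef and } i<j-(n-e).$$
For $N=L+K_X+D$ we have $T\otimes L^{-1}=N^{-1}\otimes\Omega_X^{n-1}(\log D)$. So $H^i(X,T\otimes L^{-1})=0$ for $i\le2$. The exact sequence
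$$0\to T\otimes L^{-1}\to T'\to T_Z(-\log(Z\cap D))\to0$$
now identifies $H^1(X,T')$ with the space of first order deformations of $(Z,Z\cap D)$. So (3) follows from (2).
\end{proof}

Theorem \ref{sections} applies in particular to a generic hyperplane section of a spherical orbit. One takes a log homogeneous compactification on which the hyperplane sections have no base points \cite{BB}. The resulting line bundle is nef, although it is usually not ample.

\subsection{Symbols and differential operators}

Let $R=\bigoplus_mH^0(X,S^mT)$ be the ring of regular functions on $\T$. For a flag variety, $\Spec R$ is a finite cover of the closure of a nilpotent orbit.

\begin{Cor}
The algebra $R$ is finitely generated and $\Spec R$ has rational singularities. In particular $R$ is Cohen--Macaulay.
\end{Cor}

\begin{proof}
The map $\T\to\g^*$ is proper. So $R$ is finitely generated and $\varphi:\T\to\Spec R$ is proper. By Theorem \ref{main}, the natural map $\O_{\Spec R}\to R\varphi_*\O_{\T}$ is an isomorphism. Kov\'acs \cite{Kov} proved that if this map has a left inverse and the source of $\varphi$ has rational singularities, then so does the target. Since $\T$ is smooth, this applies.
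\end{proof}

Let $\mathcal D$ be the sheaf of differential operators generated by $\O_X$ and $T$. For line bundles $L_1$ and $L_2$, put $\mathcal D(L_1,L_2)=L_2\otimes\mathcal D\otimes L_1^{-1}$.

\begin{Cor}
If $L=L_2\otimes L_1^{-1}$ is nef, then $\mathcal D(L_1,L_2)$ has no higher cohomology. Every section of $L\otimes S^mT$ is the symbol of a global operator of order $m$ from $L_1$ to $L_2$. In particular, for every line bundle $L_1$, the algebra $H^0(X,\mathcal D(L_1,L_1))$ is noetherian, with associated graded algebra $R$.
\end{Cor}

\begin{proof}
The filtration by order has graded pieces $L\otimes S^mT$. These have no higher cohomology by Theorem \ref{main}, and the assertions follow by induction on the order.
\end{proof}

\subsection{The example of $SL_2(\c)$}\label{sl2}

Compactify $SL_2(\c)$ by the quadric $X=\{ad-bc=z^2\}\subset\p^4$, with boundary $D=\{z=0\}$. The pair is log homogeneous under $SL_2\times SL_2$. Differentiating $ad-bc$ gives an exact sequence
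$$0\to T\to\O(1)^{\oplus4}\to\O(2)\to0.$$
Its symmetric powers are
$$0\to S^mT\to\O(m)^{\oplus\binom{m+3}{3}}\to\O(m+1)^{\oplus\binom{m+2}{3}}\to0.$$
Put $h(k)=h^0(X,\O(k))=(k+1)(k+2)(2k+3)/6$ for $k\ge0$. By Theorem \ref{main}, for all $k,m\ge0$,
$$h^0(X,S^mT(k))=\binom{m+3}{3}h(k+m)-\binom{m+2}{3}h(k+m+1).$$
For $m=1$ and $k=0$ this gives $20-14=6$, the dimension of $SL_2\times SL_2$.

For $L=\O(-1)$ the divisor $L+D$ is trivial, hence nef. But the first sequence gives $\chi(X,T(-1))=4-5=-1$, and it shows that $H^2$ and $H^3$ vanish. So $H^1(X,L\otimes T)\neq0$. Thus the value $a_j=1$ cannot be allowed in Theorem \ref{main}.

\end{document}
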